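\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Thermodynamic Entropy vs.\ Ignorance of the Microstate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wallace has argued against combining an inferential account of statistical mechanics with a dynamical account of quantum mechanics, on the ground that probabilities over quantum states add nothing to the predictions. I prove that the standard, Jaynesian, form of this combination \emph{contradicts} the predictions, whatever the underlying microstates may be; the de Broglie--Bohm theory is included. For spin-$\frac12$ systems with arbitrary interactions, at any temperature at which the entropy per spin is below its maximum, single-spin rotations force an extensive discrepancy between thermodynamic entropy and missing information about the microstate. For independent systems of any finite dimension, such a discrepancy can be avoided exactly when their states commute. Finally, canonical distributions over microstates fail, by an amount that persists in the thermodynamic limit, even with a single macroscopic control parameter.
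\end{abstract}

\section{Introduction}

An assumption that does no predictive work may still be true, and those who find it explanatory can reasonably keep it. They cannot do so if it conflicts with the predictions. This paper concerns one assumption that has been criticised on the first ground and can be rejected on the second: that quantum statistical mechanics (SM) is the theory of our ignorance of an objective microstate.

Wallace (2013) distinguishes the \emph{inferential} conception of a physical theory, on which it guides an agent's reasoning, from the \emph{dynamical} conception, on which it describes what systems do. His main thesis is that we must make the same choice for SM as for quantum mechanics (QM). The difficult case is the hybrid view, on which there is an objective microdynamics and SM is inference about its states in the manner of Jaynes (1957). Wallace's objection is that a probability distribution over quantum states predicts the same as a single mixed state, which is already a legitimate state of an individual system.\footnote{See also Wallace (2021), Chen (2021), and the review by Chua, Guo and Luo (2026). The familiar observation that a mixed state has many decompositions does not decide the matter, since the preparation might select one of them.} This shows that the hybrid is unnecessary without showing that it is false. It also takes the microstates to be quantum states, and Wallace accordingly makes an exception for the de Broglie--Bohm theory.

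The closest existing impossibility result is due to Carcassi, Oldofredi and Aidala (2024). They show that if two non-orthogonal pure states have disjoint distributions over microstates, the Shannon entropy of mixing differs from the von Neumann value. They then use the theorem of Pusey, Barrett and Rudolph (2012) to argue against overlapping distributions. There are also lower bounds, from communication complexity, on the information that microstates must carry about particular ensembles of pure states (Montina 2012; Montina, Pfaffhauser and Wolf 2013; Montanaro 2019). But the inferentialist can reply that her subject is thermal states, which have full rank; that she needs only to get the entropy per particle right; and that quantum obstructions may well disappear when systems are large or hot.

I will show that these replies fail. In section~\ref{micro} I formulate the hybrid view for an arbitrary microdynamics, and show that one number, the \emph{excess}, bounds the error in its accounts of entropy, dissipation and equilibrium. In section~\ref{inter} I prove the main result: the excess is extensive for spin systems with any Hamiltonian whatever. In section~\ref{indep} I turn to independent systems, for which I give an exact criterion, and show that the difficulty remains when only one macroscopic parameter is varied.

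\section{Inference about Microstates}\label{micro}

Consider a system with a finite-dimensional Hilbert space. It can be brought to equilibrium at inverse temperature $\beta$ with any one of finitely many Hamiltonians $H_x$, and QM then assigns it the state $\rho_x\propto e^{-\beta H_x}$. The controls are suddenly returned to a standard setting, and a measurement is chosen and performed.

A \emph{model} of this situation\footnote{This is an ontological model in the sense of Harrigan and Spekkens (2010).} consists of a measurable space $\Lambda$ of microstates, a probability measure $\mu_x$ on $\Lambda$ for each preparation, and, for each measurement, outcome probabilities that depend measurably on the microstate $\lambda$. It is \emph{adequate} if it reproduces the Born probabilities for projective measurements.

Two things are assumed here: the preparation affects the outcome only through $\lambda$, and the distribution of $\lambda$ does not depend on the later choice of measurement. I do not assume locality, determinism or non-contextuality, nor that subsystems have microstates of their own. So $\lambda$ may be a wavefunction, a density operator, or a wavefunction together with Bohmian particle positions, and it may include as much of the environment as one likes.

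\subsection*{Three inferentialist claims}

Set $k_B=1$. Write $S$ for the von Neumann entropy, which for Gibbs states is the thermodynamic entropy, and $D(\cdot\|\cdot)$ for relative entropy, whether quantum or classical. Classical SM, read inferentially, makes three claims, which the hybrid view would carry over as follows.
\begin{description}
\item[Entropy is missing information.] There is a reference measure $\nu$ on $\Lambda$, the analogue of Liouville measure, such that
\[
S_G(\mu)=-\int\log\frac{\mathrm{d}\mu}{\mathrm{d}\nu}\dd\mu
\]
agrees with $S(\rho)$, up to an additive constant, for the preparations and their mixtures.
\item[Dissipation is lost information.] If $H_x$ is suddenly changed to $H_y$, the mean work done exceeds the change in equilibrium free energy by $\beta^{-1}D(\rho_x\|\rho_y)$. The claim is that this equals $\beta^{-1}D(\mu_x\|\mu_y)$.
\item[Equilibrium is maximal ignorance.] Each $H_y$ corresponds to an energy function $E_y$ on $\Lambda$ with the right mean values, $\int E_y\dd\mu_x=\Tr\rho_xH_y$, and $\mu_x$ is the canonical distribution $\mu_x\propto e^{-\beta E_x}\nu$ that maximises $S_G$ at given mean energy.
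\end{description}

\subsection*{The excess}

Choose $x$ at random, write $\E$ for expectation, and put $\bar\rho=\E\rho_x$ and $\bar\mu=\E\mu_x$. Define
\[
I=\E D(\mu_x\|\bar\mu),\qquad \chi=\E D(\rho_x\|\bar\rho)=S(\bar\rho)-\E S(\rho_x),\qquad \Delta=I-\chi .
\]
Thus $I=I(x;\lambda)$ is the mutual information between preparation and microstate, and $\chi$ is the Holevo quantity. I call $\Delta$ the \emph{excess}. It does not depend on any reference measure.

For a real function $f$, put $\rho[f]=\E f(x)\rho_x$ and $\mu[f]=\E f(x)\mu_x$. Let $\|\cdot\|$ be the trace norm or the total variation norm, so that states and probability measures have norm $1$. Every adequate model satisfies
\begin{equation}\label{dom}
\|\mu[f]\|\ge\|\rho[f]\|\qquad\text{for all }f .
\end{equation}
Indeed, let $P$ project onto the positive part of $\rho[f]$, and let $\xi(\lambda)$ be the probability that a measurement of $P$ gives $1$. Then
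\[
\|\rho[f]\|=\Tr\rho[f](2P-1)=\int(2\xi-1)\dd\mu[f]\le\|\mu[f]\| .
\]
All my lower bounds on $\Delta$ for adequate models use only (\ref{dom}).

The link between norms and entropies is a theorem of Frenkel (2023). For density operators $\rho,\rho'$,
\begin{equation}\label{frenkel}
D(\rho\|\rho')=\frac12\int_0^\infty\bigl(\|\rho-\gamma\rho'\|-|1-\gamma|\bigr)\frac{\mathrm{d}\gamma}{\gamma},
\end{equation}
and the same formula holds for probability measures.\footnote{This is Corollary 2.3 of Hirche and Tomamichel (2024), with $\gamma\mapsto1/\gamma$ in one of its two terms. The classical case follows by writing $r\log r-r+1$ as $\int_1^r(r-\gamma)\dd\gamma/\gamma$, where $r$ is the likelihood ratio.} By (\ref{dom}), then, the relative entropy of any two mixtures of preparations is at least as large in the model as it is in QM. In particular $\Delta\ge0$.

\begin{proposition}\label{three}
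In any adequate model:
\begin{itemize}
\item[(i)] if the $S_G(\mu_x)$ are finite, then $S_G(\bar\mu)-\E S_G(\mu_x)=S(\bar\rho)-\E S(\rho_x)+\Delta$;
\item[(ii)] for any fixed equilibrium preparation $y$, $\E D(\mu_x\|\mu_y)\ge\E D(\rho_x\|\rho_y)+\Delta$;
\item[(iii)] if $\mu_x\propto e^{-\beta E_x}\nu$ and the mean energies are finite, then for some $x,y$,
\[
\Bigl|\int E_y\dd\mu_x-\Tr\rho_xH_y\Bigr|\ge\frac{\Delta}{2\beta}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The left side of (i) equals $I$. For (ii), use the identities
\[
\E D(\mu_x\|\mu_y)=I+D(\bar\mu\|\mu_y),\qquad \E D(\rho_x\|\rho_y)=\chi+D(\bar\rho\|\rho_y),
\]
together with $D(\bar\mu\|\mu_y)\ge D(\bar\rho\|\rho_y)$. For (iii), $D(\mu_x\|\mu_y)$ is $\beta\int(E_y-E_x)\dd\mu_x$ plus a difference of logarithms of partition functions, and likewise in QM. These differences vanish on averaging over independent, identically distributed $x$ and $y$. The average of (ii) therefore bounds $\Delta$ by $2\beta$ times the largest error in a mean energy.
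\end{proof}

So each of the three claims, taken by itself, requires $\Delta=0$.

\subsection*{Detecting an excess}

Two facts let us find an excess in a large system: it accumulates under conditioning, and it controls any slack in (\ref{dom}). Let $y$ be a finite-valued function of $x$, possibly randomised independently of $\lambda$. Write $\Delta(y)$ for the excess of the ensemble of mixtures labelled by $y$, and $\Delta(x|y)$ for the excess when $x$ has its distribution conditional on a value of $y$.

\begin{lemma}\label{tools}
Assume (\ref{dom}). Then
\begin{itemize}
\item[(a)] $\Delta=\Delta(y)+\E\,\Delta(x|y)$, and every term is non-negative;
\item[(b)] if $|f|\le1$, then $\|\mu[f]\|\le\|\rho[f]\|+\sqrt{2\Delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both $I$ and $\chi$ obey this chain rule, and the coarse-grained and conditional ensembles inherit (\ref{dom}).

(b) Given $x$, let $y=\pm$ with probabilities $(1\pm f(x))/2$. The two values have probabilities $q_\pm=(1\pm\E f)/2$, which we may assume non-zero, and states $(\bar\rho\pm\rho[f])/2q_\pm$. Apply (\ref{frenkel}) to the relative entropy of each with respect to $\bar\rho$. The integrand vanishes for $\gamma\ge1/q_\pm$. Substituting $2q_\pm\gamma=1\pm s$ and adding with weights $q_\pm$, we find
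\begin{equation}\label{binary}
\chi(y)=\frac12\int_{-1}^1\bigl(\|\rho[f]-s\bar\rho\|-|\E f-s|\bigr)\frac{\mathrm{d}s}{1-s^2}.
\end{equation}
The same holds for $I(y;\lambda)$ with $\mu$ in place of $\rho$. Hence
\[
\Delta(y)=\frac12\int_{-1}^1\frac{g(s)\dd s}{1-s^2},\qquad g(s)=\|\mu[f-s]\|-\|\rho[f-s]\|\ge0 .
\]
For $s\ge0$ the triangle inequality gives $\|\mu[f-s]\|+\|\mu[f+s]\|\ge2\|\mu[f]\|$ and $\|\rho[f\pm s]\|\le\|\rho[f]\|+s$. So $g(s)+g(-s)\ge2g(0)-2s$. Since $g(0)\le1$,
\[
\Delta\ge\Delta(y)\ge\int_0^{g(0)}(g(0)-s)\dd s=\tfrac12g(0)^2. \qedhere
\]
\end{proof}

I will also need a known bound for an equiprobable pair of states $\bar\rho\pm M$ (Bri\"et and Harremo\"es 2009):
\begin{equation}\label{js}
\chi\le\|M\|\log2 .
\end{equation}
It follows from (\ref{binary}), since convexity in $s$ gives $\|M-s\bar\rho\|\le(1-|s|)\|M\|+|s|$.

\section{Interacting Systems}\label{inter}

Take $n$ spins $\frac12$ in a state $\omega$. The case of interest is the Gibbs state of some Hamiltonian $H$, but nothing will be assumed about $\omega$.

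Let $G$ be the group of the twelve rotations of a regular tetrahedron. Each is a cyclic permutation of the coordinate axes followed by an even number of sign changes. A rotation $R$ acts on a spin by a unitary $U$ with $U\sigma_cU^\dagger=\sum_aR_{ac}\sigma_a$, where the $\sigma_a$ are the Pauli matrices. Choose $x\in G^n$ uniformly, rotate each spin accordingly, and put
\[
\rho_x=U_x\omega U_x^\dagger .
\]
In the thermal case $\rho_x$ is the Gibbs state of $H_x=U_xHU_x^\dagger$, which has the same range of interaction and the same thermodynamic functions as $H$. The average $\bar\rho$ is maximally mixed, so
\[
\chi=n\log2-S(\omega)=\kappa\,n\log2 ,
\]
which defines $\kappa\in[0,1]$ as the fraction by which the entropy falls short of its maximum. Angle brackets will denote expectations in $\omega$.

\begin{theorem}\label{main}
For every $n$, every $\omega$, and every adequate model of the states $\rho_x$:
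\begin{itemize}
\item[(a)] $\Delta\ge10^{-7}\kappa^5n-1$;
\item[(b)] for any collection of disjoint pairs of spins,
\[
\Delta\ge\frac1{420}\sum_{\text{pairs }\{i,j\}}\ \max_{c,c'}\ \langle\sigma^i_c\sigma^j_{c'}\rangle^2 .
\]
\end{itemize}
\end{theorem}

The consequence for entropy can be stated in terms of equilibrium states alone. The inferentialist represents infinite temperature by the distribution of greatest $S_G$, whose entropy is therefore at least $S_G(\bar\mu)$. Now heat the system from inverse temperature $\beta$ to infinite temperature. Calorimetry gives $\int\mathrm{d}Q/T=\chi$, whichever $x$ was chosen. By Proposition~\ref{three}(i), the missing information rises by at least $\chi+\Delta$ on average over $x$. At fixed $\kappa>0$ the two differ at order $n$.

\subsection*{Two spins and an arbitrary environment}

That (\ref{dom}) must sometimes be strict was shown, for particular qubit preparations, by Chaturvedi and Saha (2020). What we need is a version that survives any amount of thermal noise and any correlation with the rest of the system. It comes from a form of Hlawka's inequality: for signed measures,
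\begin{equation}\label{hlawka}
\frac14\sum_{\pm,\pm}\|m_0\pm m_1\pm m_2\|\ge\frac12\bigl(\|m_0\|+\|m_1\|+\|m_2\|\bigr).
\end{equation}
Passing to densities, it is enough to check this for real numbers, which by symmetry may be taken non-negative. Then the four terms are at least $m_0+m_1+m_2$, $m_0+m_1-m_2$, $m_0-m_1+m_2$ and $-m_0+m_1+m_2$, and these add up to $2(m_0+m_1+m_2)$. The trace norm violates (\ref{hlawka}). Because the inequality is homogeneous, weakening the correlations does not remove the violation.

\begin{lemma}\label{pair}
Let $\omega$ be a state of two spins and a further system $A$, and let only the two spins be rotated, independently and uniformly in $G$. If (\ref{dom}) holds, then
\[
\Delta\ge\langle B\otimes\sigma_c\otimes\sigma_{c'}\rangle^2/420
\]
for all axes $c,c'$ and all operators $B$ on $A$ with $-1\le B\le1$.
\end{lemma}

\begin{proof}
Expand $\omega$ in the Pauli basis of the two spins, and let $\frac14T\otimes\sigma_c\otimes\sigma_{c'}$ be the relevant term. Put $t=\|T\|$, so that $t\ge|\Tr BT|=|\langle B\otimes\sigma_c\otimes\sigma_{c'}\rangle|$.

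Let $R,R'$ be the two rotations, and put $f_{ab}=R_{ac}R'_{bc'}$. The nine functions $f_{ab}$ take the values $0,\pm1$, and their supports partition $G^2$ into events of probability $1/9$. From the description of $G$, $\E R_{ac}=0$ and $\E R_{ac}R_{be}=\delta_{ab}\delta_{ce}/3$. Therefore
\[
\rho[f_{ab}]=\tfrac1{36}\,T\otimes\sigma_a\otimes\sigma_b .
\]
Set $y=a$ on the supports of $f_{a1}$, $f_{a2}$ and $f_{a+1,3}$, with $a+1$ read modulo $3$. This defines $y$ on all of $G^2$, each value having probability $1/3$. Condition on $y=a$ for the rest of the calculation. For each of these three functions, $\rho[\cdot]$ is multiplied by $3$ and has norm $t/3$.

Consider the four functions
\[
f=f_{a+1,3}+\frac{\pm f_{a1}\pm f_{a2}}{\sqrt2},
\]
each bounded by $1$. For these,
\[
\rho[f]=\frac1{12}\,T\otimes\Bigl(\sigma_{a+1}\otimes\sigma_3+\sigma_a\otimes\frac{\pm\sigma_1\pm\sigma_2}{\sqrt2}\Bigr).
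\]
The two operators in the bracket are traceless and square to the identity. They commute, since their factors anticommute on both spins, and their product is traceless. Their sum thus has eigenvalues $2,0,0,-2$, and $\|\rho[f]\|=t/3$ for all four choices of sign.

On the other hand, (\ref{hlawka}) and (\ref{dom}) show that $\|\mu[f]\|\ge\frac12(1+\sqrt2)\,t/3$ for at least one choice. This exceeds $\|\rho[f]\|$ by $(\sqrt2-1)t/6$. By Lemma~\ref{tools}(b),
\[
\Delta(x|y=a)\ge\frac{(\sqrt2-1)^2}{72}\,t^2\ge\frac{t^2}{420}.
\]
This holds for each $a$, and Lemma~\ref{tools}(a) completes the proof.
\end{proof}

\subsection*{Many spins}

Part (b) of the theorem now follows by adding up pairs. Part (a) needs a further idea, since a state of low entropy may have no two-spin correlations at all. We reveal the rotations a few at a time. Spins that are weakly correlated with those already revealed contribute little to $\chi$. If many spins are strongly correlated with those already revealed, some pair of them must give a substantial contribution in Lemma~\ref{pair}.

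\begin{proof}[Proof of Theorem~\ref{main}]
For a set $A$ of spins, let $\omega_A$ be the reduced state, and let $\Delta_A$ be the excess of the ensemble labelled by the rotations $x_A$ in $A$. Averaging over the other rotations makes the other spins maximally mixed and uncorrelated with $A$. So the Holevo quantity of this ensemble is $\chi_A=|A|\log2-S(\omega_A)$. By Lemma~\ref{tools}(a), $\Delta_A$ does not decrease as $A$ grows.

Take distinct $i,j\notin A$ and condition on $x_A$. The ensemble labelled by $(x_i,x_j)$ is that of Lemma~\ref{pair}, apart from a fixed unitary on $A$ and a maximally mixed tensor factor. Neither affects trace norms or Holevo quantities. Hence, for any $B$ on $A$ with $-1\le B\le1$,
\begin{equation}\label{step}
\Delta_{A\cup\{i,j\}}-\Delta_A\ge\langle B\sigma^i_c\sigma^j_{c'}\rangle^2/420 .
\end{equation}
Adding the given pairs in turn, with $B=1$, proves (b).

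For (a), assume $\kappa>0$ and put $\eta=\kappa/4$. For $i\notin A$ write
\[
\omega_{A\cup\{i\}}=\frac12\Bigl(\omega_A\otimes1+\sum_{a=1}^3T_a\otimes\sigma_a\Bigr),
\]
and call $i$ \emph{quiet} (relative to $A$) if $\|T_a\|<\eta$ for all three $a$.

The increment $\chi_{A\cup\{i\}}-\chi_A$ is the entropy gained when $\omega_{A\cup\{i\}}$ is replaced by $\omega_A\otimes\frac12 1$. This replacement can be made in two steps: mix the state equally with its conjugate by $\sigma_3$, and then mix the result with its conjugate by $\sigma_1$. Apply (\ref{js}), first with $M=\frac12(T_1\otimes\sigma_1+T_2\otimes\sigma_2)$ and then with $M=\frac12T_3\otimes\sigma_3$. The increment is at most $3\eta\log2$ if $i$ is quiet. Since $\|M\|\le1$ in each step, it is at most $2\log2$ in any case.

Suppose next that there are $m\ge2/\eta^2$ spins outside $A$, none of them quiet. For each there are an axis $c(i)$ and an operator $B_i$ on $A$, with $-1\le B_i\le1$, such that $\langle B_i\sigma^i_{c(i)}\rangle\ge\eta$. Since variances are non-negative,
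\[
m^2\eta^2\le\Bigl\langle\Bigl(\sum_iB_i\sigma^i_{c(i)}\Bigr)^2\Bigr\rangle\le m+\sum_{i\ne j}\bigl\langle B_{ij}\,\sigma^i_{c(i)}\sigma^j_{c(j)}\bigr\rangle ,
\]
where $B_{ij}=\frac12(B_iB_j+B_jB_i)$ also lies between $-1$ and $1$. As $m\le m^2\eta^2/2$, some term in the last sum is at least $\eta^2/2$. By (\ref{step}), adding that pair to $A$ raises $\Delta_A$ by at least $\eta^4/1680$.

Now start from $A=\emptyset$. Add a quiet spin whenever there is one. Otherwise, if at least $2/\eta^2$ spins remain, add a pair as just described; if fewer remain, stop. Let $N$ be the number of pairs added. Summing the increments of $\chi_A/\log2$ over the quiet spins, the paired spins and the remaining spins gives
\[
\kappa n\le3\eta n+4N+4/\eta^2 ,
\]
so that $N\ge\eta n/4-1/\eta^2$. Finally,
\[
\Delta\ge\frac{N\eta^4}{1680}\ge\frac{\kappa^5n}{4^5\cdot6720}-1\ge10^{-7}\kappa^5n-1. \qedhere
\]
\end{proof}

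\subsection*{How large is the discrepancy?}

The order in $n$ cannot be improved, since $I\le n\log12$. The constants are crude, and I do not know the best ones. But the effect need not be small.

Take the paramagnet, $\omega=[\frac12(1+r\sigma_3)]^{\otimes n}$ with $0<r<1$. After rotation a given spin is polarised along a vector $u$, uniform on the six coordinate directions. For $\theta\in\mathbb{R}^3$,
\[
\E e^{\theta\cdot u}=\frac13\sum_a\cosh\theta_a\le\prod_a\frac{2+\cosh\theta_a}3\le e^{|\theta|^2/6},
\]
where the last step compares Taylor coefficients. Let $w=\E(u|\lambda)$. By the Gibbs variational inequality, the relative entropy of the posterior of $u$ with respect to its prior is at least $\theta\cdot w-|\theta|^2/6$. Taking $\theta=3w$ gives $I(u;\lambda)\ge\frac32\E|w|^2$.

For a unit vector $e$, (\ref{dom}) with $f=e\cdot u$ gives $\E|e\cdot w|\ge r/3$. Averaging $e$ over the sphere gives $\E|w|\ge2r/3$. Mutual information is superadditive over independent inputs, so
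\[
I\ge\tfrac23r^2n,\qquad\text{whereas}\qquad\chi=\bigl(\tfrac12r^2+O(r^4)\bigr)n .
\]
In the high-temperature limit, every adequate model overstates the entropy of heating by at least a third.

\subsection*{Approximate theories}

Adequacy for every measurement on a macroscopic body is a strong demand, and dynamical-collapse theories do not meet it. For short-range interactions, much less is needed.

\begin{corollary}
Let the $n$ spins fill a cube in $\mathbb{Z}^d$. Let $\omega$ be the Gibbs state of a Hamiltonian whose terms have range at most $r_0$, the terms acting on any one spin having total operator norm at most $J$. Given $d,r_0,J,\beta$ and $\kappa_0>0$, there are $\ell$ and $\epsilon,\delta>0$ such that the following holds for all large $n$. If $\kappa\ge\kappa_0$, then $\Delta\ge\delta n$ in every model that reproduces, to within $\epsilon$, the probabilities of yes/no measurements confined to boxes of side at most $\ell$.
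\end{corollary}

\begin{proof}
Fix $\ell$, and cut the cube by a grid of spacing $\ell$ into $O(n/\ell^d)$ boxes $b$. Write $\chi_b=\kappa_b|b|\log2$. I claim that for small enough $\epsilon$, depending only on $\ell$ and $d$,
\begin{equation}\label{box}
I(x_b;\lambda)\ge\chi_b+10^{-7}\kappa_b^5|b|-2 .
\end{equation}
If not, take counterexamples with $\epsilon\to0$. These satisfy (\ref{dom}), for functions of $x_b$, up to an error $2\epsilon\max|f|$. Replace $\lambda$ by the posterior distribution of $x_b$, a point in a compact simplex. The mutual information and the norms $\|\mu[f]\|$ are unchanged, and are expectations of continuous functions on the simplex. Pass to a subsequence along which $|b|$ is constant, $\omega_b$ converges, and the law of the posterior converges weakly. The limit satisfies (\ref{dom}) exactly and violates Theorem~\ref{main}(a), whose proof used only (\ref{dom}). This proves (\ref{box}).

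Since $\omega$ minimises the free energy,
\[
\chi-\sum_b\chi_b=\sum_bS(\omega_b)-S(\omega)\le\beta\Tr\Bigl[\Bigl(\bigotimes_b\omega_b-\omega\Bigr)H\Bigr]=O(n/\ell),
\]
because only terms that cross the grid contribute.\footnote{This is the argument for the thermal area law of Wolf \emph{et al} (2008).} The mean of $\kappa_b$, weighted by $|b|$, is thus at least $\kappa_0-O(1/\ell)$. Also $I\ge\sum_bI(x_b;\lambda)$ by independence. Summing (\ref{box}) and using Jensen's inequality,
\[
\Delta/n\ge10^{-7}\bigl(\kappa_0-O(1/\ell)\bigr)^5-O(1/\ell).
\]
This is positive for a sufficiently large fixed $\ell$.
\end{proof}

Proposition~\ref{three}(i) is an identity that does not depend on adequacy. So these approximate theories, too, get the entropy wrong by an extensive amount.

\section{Independent Systems}\label{indep}

One might suspect that the trouble comes from the freedom to rotate each spin in twelve ways, or from controlling the spins individually at all. To test this, consider $n$ non-interacting copies of an arbitrary finite-dimensional system, which I will call a \emph{cell}.

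\subsection*{Two settings for each cell}

Let each cell be prepared, independently and with equal probability, in one of two states $\rho_\pm=\tau\pm M$. Work on the support of $\tau$, in a basis where it is diagonal with eigenvalues $p_k$, and put
\[
\theta_{kl}=\frac12\log\frac{p_k}{p_l},\qquad W(u)=\sum_{k,l}\frac{|M_{kl}|^2}{\sqrt{p_kp_l}}\cos(u\theta_{kl}).
\]
Let $V$ be the variance of $W(u)$ when $u$ has density $\frac\pi4\operatorname{sech}^2(\pi u/2)$ on the real line. Then $V=0$ just when $W$ is constant, that is, when $M_{kl}=0$ whenever $p_k\ne p_l$. So $V=0$ if and only if $\rho_+$ and $\rho_-$ commute.

\begin{theorem}\label{two}
Every adequate model of the $n$ cells has $\Delta\ge\lfloor n/2\rfloor V^2/450$. For $n\ge2$, an adequate model with $\Delta=0$ exists if and only if $\rho_+$ and $\rho_-$ commute.
\end{theorem}

The first step of the proof develops an observation of Carcassi \emph{et al} (2024), that additivity of entropy can stand in for an independence assumption.

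\begin{proof}
If the states commute, let $\lambda$ specify a member of a common eigenbasis for each cell, with the eigenvalues as probabilities, and let measurements follow the Born rule for the resulting product vector. This model is adequate and has $\Delta=0$.

For the bound it suffices to treat $n=2$, by applying Lemma~\ref{tools}(a) to successive pairs of cells. Call the two settings $x,y=\pm1$, and let $a,b,c$ be the means of $x,y,xy$ conditional on $\lambda$. Put $\delta=\sqrt{2\Delta}$.

Since $x$ and $y$ are independent,
\[
I=I(x;\lambda)+I(y;\lambda)+I(x;y|\lambda).
\]
The first two terms are each at least $\chi/2$, so $I(x;y|\lambda)\le\Delta$. The posterior of $(x,y)$ differs from the product of its marginals by $|c-ab|$ in total variation norm. Pinsker's inequality therefore gives $\frac12\E(c-ab)^2\le\Delta$, whence
\begin{equation}\label{factor}
\E|c-ab|\le\delta .
\end{equation}

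Next put $N(s)=\|M-s\tau\|$ and
\[
K=\int_{-1}^1N(s)\dd s-1,\qquad K_2=\int_{-1}^1\|M\otimes M-s\,\tau\otimes\tau\|\dd s-1 .
\]
For $|z|\le1$ we have $\int_{-1}^1|z-s|\dd s=1+z^2$. Applying (\ref{dom}) to $x-s$, $y-s$ and $xy-s$ and integrating, we get
\begin{equation}\label{moments}
\E a^2\ge K,\qquad\E b^2\ge K,\qquad\E c^2\ge K_2 .
\end{equation}
Now take $f=(x-s)(y-s')$, for which $\rho[f]=(M-s\tau)\otimes(M-s'\tau)$. Lemma~\ref{tools}(b), after rescaling, and (\ref{factor}) give
\[
\E|(a-s)(b-s')|\le N(s)N(s')+(1+|s|)(1+|s'|)\delta+\delta .
\]
Integrating over $[-1,1]^2$ yields $\E(1+a^2)(1+b^2)\le(1+K)^2+13\delta$. By (\ref{moments}), $\E a^2b^2\le K^2+13\delta$. Since $c^2-a^2b^2\le2|c-ab|$, it follows that
\begin{equation}\label{gap}
K_2-K^2\le15\delta .
\end{equation}

It remains to compute the left side. By (\ref{binary}), the Holevo quantity of the pair $\tau\pm\varepsilon M$ is
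\[
\frac{\varepsilon^2}2\int_{-1}^1\frac{N(s)-|s|}{1-\varepsilon^2s^2}\dd s=\frac{\varepsilon^2}2K+O(\varepsilon^4).
\]
So $K$ is minus the second derivative of $S(\tau+\varepsilon M)$ at $0$, which is the Kubo--Mori form
\[
K=\sum_{k,l}\frac{|M_{kl}|^2}{L(p_k,p_l)}=\sum_{k,l}\frac{|M_{kl}|^2}{\sqrt{p_kp_l}}\,\frac{\theta_{kl}}{\sinh\theta_{kl}} .
\]
Here $L(p,q)=(p-q)/(\log p-\log q)$ is the logarithmic mean, with $L(p,p)=p$. The characteristic function of the density $\frac\pi4\operatorname{sech}^2(\pi u/2)$ is $\theta/\sinh\theta$, so $K$ is the mean of $W(u)$.

The same formula applies to $K_2$. Under the tensor product the weights multiply and the $\theta$'s add. On expanding $\cos u(\theta_{kl}+\theta_{k'l'})$, the sine terms cancel by the symmetry $k\leftrightarrow l$. So $K_2$ is the mean of $W(u)^2$, and (\ref{gap}) says that $V\le15\sqrt{2\Delta}$.
\end{proof}

Two cells are needed, since a single cell with two settings always has an adequate model with no excess.\footnote{The function $N$ is convex and equals $|s|$ for $|s|\ge1$, so $\bar\mu=N''/2$ is a probability measure on $[-1,1]$ with mean zero. The measures $\mu_\pm=(1\pm\lambda)\bar\mu$ give equality in (\ref{dom}), and hence $\Delta=0$. They are essentially the distributions of Liu, Hirche and Cheng (2025). Outcome probabilities exist by Blackwell's (1953) theorem: one pair of distributions can be mapped to another by a Markov kernel if no linear combination of the second has greater norm than the same combination of the first.} For a larger finite set of settings the criterion is the same. If the states all commute, the eigenbasis model works for every distribution of settings; otherwise Theorem~\ref{two} applies to some pair.

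Walleghem, Khanna and Bhavsar (2024) object to Carcassi \emph{et al} that equating the two entropies comes close to assuming preparation non-contextuality, which is already known to fail (Spekkens 2005). That objection does not apply here. The $2^n$ states of Theorem~\ref{two} are linearly independent, so no two different mixtures of them coincide, and preparation non-contextuality imposes no condition on them.

\subsection*{One control for the whole system}

With only $m$ preparations the excess is at most $\log m$. So an inferentialist might retreat to a few macroscopic controls, and hope that canonical distributions become accurate for large systems.

Suppose, then, that every cell has Hamiltonian $H-hQ$, with the same field $h$. Put $\theta=\beta h$, ranging over a fixed open interval containing $0$, and let
\[
\rho_\theta=e^{-\beta H+\theta Q}/Z(\theta).
\]
Call a model of the states $\rho_\theta^{\otimes n}$ \emph{canonical} if there is a function $X$ on $\Lambda$, representing the total $Q$, such that
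\[
\mu_\theta\propto e^{\theta X}\mu_0,\qquad\int X\dd\mu_\theta=n\Tr\rho_\theta Q .
\]
This is the maximum-entropy prescription for an energy function $E-hX$. Nothing is assumed about the values that $X$ takes.

\begin{theorem}\label{knob}
Fix $0<\beta<\infty$. If $[H,Q]=0$, there is an adequate canonical model for every $n$. Otherwise there are $\epsilon>0$ and observables $Y_n$ with the following property. For all large $n$, every canonical model gets the distribution of outcomes of $Y_n$ wrong by at least $\epsilon$ in total variation, for some $\theta$ with $|\theta|\le n^{-1/2}$.
\end{theorem}

The proof uses the right logarithmic derivative. Matsumoto (2005) showed that this governs the classical Fisher information needed to generate a family of states by mixing \emph{quantum} states. Here the microstates need not correspond to quantum states at all.

\begin{proof}
In the commuting case use a common eigenbasis, as before. Otherwise shift $Q$ and $X$ so that $\Tr\rho_0Q=0$. Let $\dot\rho$ be the derivative of $\rho_\theta$ at $0$. In an eigenbasis of $\rho_0$, with eigenvalues $p_k$, we have $\dot\rho_{kl}=L(p_k,p_l)Q_{kl}$. Define
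\[
v=(\log Z)''(0)=\sum_{k,l}\frac{|\dot\rho_{kl}|^2}{L(p_k,p_l)},\qquad F=\Tr\dot\rho^2\rho_0^{-1}=\sum_{k,l}|\dot\rho_{kl}|^2\,\frac{p_k^{-1}+p_l^{-1}}2 .
\]
The logarithmic mean of unequal numbers exceeds their harmonic mean, and $[\rho_0,Q]\ne0$. Hence $F>v>0$.

Put $B=\dot\rho\rho_0^{-1}$, so that $\Tr\rho_0B=0$ and $\Tr\dot\rho B=\Tr\rho_0B^\dagger B=F$. With $B_i$ acting on cell $i$, let
\[
Y_n=\frac1n\Bigl(\sum_iB_i\Bigr)^\dagger\Bigl(\sum_iB_i\Bigr)\ge0 .
\]
At $\theta=u/\sqrt n$, with $|u|\le1$, its quantum expectation is
\[
\Tr\rho_\theta B^\dagger B+(n-1)|\Tr\rho_\theta B|^2\longrightarrow F+F^2u^2 .
\]
Its second moment is bounded by a constant $C$. To see this, expand $Y_n^2$ as a sum over four cell indices. An index that occurs just once contributes a factor $O(n^{-1/2})$. The terms with $j$ distinct indices, $k$ of which occur just once, therefore total $O(n^{j-k/2-2})$, and $2j-k\le4$.

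Suppose the theorem false. Then along some sequence $n\to\infty$ there are canonical models whose errors tend to zero uniformly for $|u|\le1$. The derivative of $\log\int e^{\theta X}\dd\mu_0$ is $\int X\dd\mu_\theta$, so the mean-value condition gives
\[
\int e^{uX/\sqrt n}\dd\mu_0=\bigl(Z(u/\sqrt n)/Z(0)\bigr)^n\longrightarrow e^{vu^2/2}
\]
for every real $u$. Consider the joint law, under $\mu_0$, of $X/\sqrt n$ and the model's outcome for $Y_n$. These laws are tight, so a subsequence converges to the law of a pair $(\xi,Y)$. Here $\xi$ is normal with mean $0$ and variance $v$, and $Y\ge0$.

The joint law under $\mu_\theta$ is obtained by reweighting with $e^{uX/\sqrt n}$, since outcome probabilities given $\lambda$ do not depend on $\theta$. These weights have bounded second moments, and so are uniformly integrable. For each $R>0$, the model's expectation of $\min(Y_n,R)$ therefore tends to
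\[
\E\bigl[\min(Y,R)\,e^{u\xi-vu^2/2}\bigr].
\]
The quantum expectation has the same limit, which must then lie within $C/R$ of $F+F^2u^2$. Letting $R\to\infty$,
\[
\E\bigl[Ye^{u\xi-vu^2/2}\bigr]=F+F^2u^2=\E\Bigl[\Bigl(F+\frac{F^2}{v^2}(\xi^2-v)\Bigr)e^{u\xi-vu^2/2}\Bigr]
\]
for $|u|\le1$, the second equality being a Gaussian integral. By uniqueness of Laplace transforms,
\[
\E(Y|\xi)=F+\frac{F^2}{v^2}(\xi^2-v)\qquad\text{almost surely.}
\]
Since $F>v$, the right side is negative for $\xi$ near $0$. This contradicts $Y\ge0$.
\end{proof}

For spins in a small transverse field, $Y_n$ is just a quadratic function of the total spin. So the failure occurs with one uniform field and one collective measurement.

\subsection*{What remains open to the inferentialist?}

She can deny that any microstate mediates between preparation and measurement, and maximise the von Neumann entropy directly as a rule for predicting outcomes. That is to adopt the inferential conception of QM, as Wallace's thesis says she must. She can instead let the distribution of microstates depend on the later choice of measurement; retrocausal and superdeterministic theories lie outside my assumptions.

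Or she can keep the microstates and give up the three claims of section~\ref{micro}. The textbook picture, in which the system occupies an unknown eigenstate of its Hamiltonian, is of this kind. It gives the right entropy for each Gibbs state taken separately. But it does so by using a different list of possible microstates for each Hamiltonian. That list has to be supplied by the dynamics, and an agent who is unsure which Hamiltonian was used will lack more information than the entropy of her density operator records.

\section{Conclusion}

For any theory in which a microstate mediates between a preparation and an independently chosen measurement, and which reproduces the quantum predictions, I have proved the following.
\begin{itemize}
\item[(i)] For spin-$\frac12$ systems with arbitrary interactions and non-maximal entropy density, subject to single-spin rotations, the Jaynesian accounts of entropy, dissipation and equilibrium each fail by an extensive amount.
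\item[(ii)] For independent cells, two non-commuting states already force such a failure, and commuting states never do.
\item[(iii)] For independent cells in one uniform field that does not commute with their Hamiltonian, canonical distributions over microstates do not even become approximately correct in the thermodynamic limit.
\end{itemize}

These results bear on the foundational debate in several ways.
\begin{itemize}
\item The case against combining Jaynesian SM with an objective microdynamics no longer rests on economy, or on accepting mixed states as states of individual systems.
\item The de Broglie--Bohm theory offers no exception on this point. Its adherents may still read the distribution of particle positions as ignorance, but they cannot identify ignorance of the Bohmian microstate with thermodynamic entropy.
\item Neither size nor high temperature restores the classical picture. By the corollary, nor does a small modification of the quantum predictions.
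\item Inferential methods remain exact for a commuting family of states. Their use is then licensed by whatever physics confines the system to that family, and the dynamical conception is needed to say what that physics is.
\end{itemize}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
\item Bri\"et, J. and P. Harremo\"es (2009). Properties of classical and quantum Jensen--Shannon divergence. \emph{Physical Review A} 79, 052311.
\item Carcassi, G., A. Oldofredi and C. A. Aidala (2024). On the reality of the quantum state once again: A no-go theorem for $\psi$-ontic models. \emph{Foundations of Physics} 54, 14. arXiv:2201.11842.
\item Chaturvedi, A. and D. Saha (2020). Quantum prescriptions are more ontologically distinct than they are operationally distinguishable. \emph{Quantum} 4, 345.
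\item Chen, E. K. (2021). Quantum mechanics in a time-asymmetric universe: On the nature of the initial quantum state. \emph{British Journal for the Philosophy of Science} 72, 1155--1183.
\item Chua, E. Y. S., B. Guo and Y. Luo (2026). Foundations of quantum statistical mechanics. arXiv:2612.02098.
\item Frenkel, P. E. (2023). Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum} 7, 1102. arXiv:2208.12194.
\item Harrigan, N. and R. W. Spekkens (2010). Einstein, incompleteness, and the epistemic view of quantum states. \emph{Foundations of Physics} 40, 125--157.
\item Hirche, C. and M. Tomamichel (2024). Quantum R\'enyi and $f$-divergences from integral representations. \emph{Communications in Mathematical Physics} 405, 208. arXiv:2306.12343.
\item Jaynes, E. T. (1957). Information theory and statistical mechanics. \emph{Physical Review} 106, 620--630.
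\item Liu, P.-C., C. Hirche and H.-C. Cheng (2025). Layer cake representations for quantum divergences. arXiv:2507.07065.
\item Matsumoto, K. (2005). Reverse estimation theory, complementality between RLD and SLD, and monotone distances. arXiv:quant-ph/0511170.
\item Montanaro, A. (2019). Quantum states cannot be transmitted efficiently classically. \emph{Quantum} 3, 154.
\item Montina, A. (2012). Epistemic view of quantum states and communication complexity of quantum channels. \emph{Physical Review Letters} 109, 110501.
\item Montina, A., M. Pfaffhauser and S. Wolf (2013). Communication complexity of channels in general probabilistic theories. \emph{Physical Review Letters} 111, 160502.
\item Pusey, M. F., J. Barrett and T. Rudolph (2012). On the reality of the quantum state. \emph{Nature Physics} 8, 475--478.
\item Spekkens, R. W. (2005). Contextuality for preparations, transformations, and unsharp measurements. \emph{Physical Review A} 71, 052108.
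\item Wallace, D. (2013). Inferential vs.\ dynamical conceptions of physics. arXiv:1306.4907.
\item Wallace, D. (2021). Probability and irreversibility in modern statistical mechanics: Classical and quantum. arXiv:2104.11223.
\item Walleghem, L., S. Khanna and R. Bhavsar (2024). Comment on a no-go theorem for $\psi$-ontic models. arXiv:2402.13140.
\item Wolf, M. M., F. Verstraete, M. B. Hastings and J. I. Cirac (2008). Area laws in quantum systems: Mutual information and correlations. \emph{Physical Review Letters} 100, 070502.
\end{list}

\end{document}
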